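\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Chern}{\operatorname{Ch}}

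\title{Continuity of the Mobility-Gapped Chern Number\\ by Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shapiro's theorem that the Chern number is continuous on a space of deterministic, uniformly mobility-gapped insulators, by observing that every limit point of the Fermi projections differs from the expected one by an operator of finite rank. We also show by an example why the uniformity has to be formulated with some care.
\end{abstract}

\section{Introduction}
If the Fermi energy of a two-dimensional system lies in a spectral gap, its Fermi projection depends norm-continuously on the Hamiltonian, and this accounts for the stability of the Hall conductance. The plateaus of the integer quantum Hall effect, however, occur in a \emph{mobility gap}, an interval filled with localized eigenvalues \cite{BES,AG}. There the Fermi projection is not even weakly continuous, because eigenvalues may cross the Fermi energy.

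Elgart, Graf and Schenker \cite{EGS} described this regime by conditions on a single Hamiltonian, and proved that its Chern number does not depend on the position of the Fermi energy in the mobility gap. Shapiro \cite{Shapiro} put a metric on such Hamiltonians and showed that the Chern number is continuous, provided that the localization estimates hold uniformly. His proof uses the result of \cite{EGS} to average over the Fermi energy. The averaged projections are compared by contour integration and a fractional-power bound on the Green's function, which in turn is derived from a semi-uniformly localized eigenbasis and the Helffer--Sj\"ostrand formula.

In this note we prove the theorem with none of these tools, and without moving the Fermi energy. Let $H_n\to H$, with Fermi projections $P_n$ and $P$. By uniform localization, a subsequence of $P_n$ converges strongly to some projection $Q$, and the Chern numbers converge along with it. Since $H_nP_n$ is a \emph{continuous} function of $H_n$, we get $H(Q-P)=0$. Thus $Q-P$ has finite rank, and the Chern number, being the trace of a commutator, does not see it.

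Section~\ref{sec:insulators} contains the definitions and the entire proof of continuity. One clause in the definition of \cite{Shapiro} fails to express the uniformity which is described and used there, and we correct it in Definition~\ref{def:space}; see Remark~\ref{rem:reading}. In Section~\ref{sec:definitions} we show that the statement is false without a correction, and recall for completeness why the Chern number is an integer.

As for related work, for ergodic models it is an established strategy to deduce continuity of the invariant from a uniform localization bound together with continuity of the projections in disorder average \cite{BES,AG,GKS,PSB,PRR}. Stoiber \cite{Stoiber} treats random families in all symmetry classes, assuming that the Fermi energy is almost surely not an eigenvalue. A deterministic approach through Fredholm homotopies and localized eigenbases is given in \cite{BSS}. Our two lemmas are built from known material. The trace-class estimate is of the kind used in \cite{EGS}, where it is also exploited that finitely many states carry no Hall conductance, and the commutator form of the Kubo formula can be found in \cite[Appendix C]{Kitaev} and \cite{EF}. What we add is the use of the identity $H(Q-P)=0$ in place of any averaging.

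\section{Uniformly localized insulators}\label{sec:insulators}
Fix $N\in\NN$ and let $\HH:=\ell^2(\ZZ^2)\otimes\CC^N$. The $N\times N$ blocks of an operator $A$ in the position basis are written $A_{xy}$. We use $\norm{\cdot}$ for the operator norm, $\norm{\cdot}_1$ for the trace norm or the $\ell^1$ norm, and $\norm{x}:=|x_1|+|x_2|$ for $x\in\ZZ^2$. Projections are always orthogonal, and $P^\perp:=\Id-P$.

The local distance of \cite{Shapiro} may be written as
\begin{align*}
d_\ell(A,B)=\inf\big\{t>0\ :\ \norm{(A-B)_{xy}}\leq t\,\ee^{-\norm{x-y}/t}\text{ for all }x,y\in\ZZ^2\big\}\,.
\end{align*}
For $t$ in this set the Schur test gives $\norm{A-B}\leq t\sum_x\ee^{-\norm{x}/t}$, so convergence in $d_\ell$ implies convergence in norm.

\begin{defn}\label{def:insulator}
A bounded self-adjoint operator $H$ with $d_\ell(0,H)<\infty$ is an \emph{insulator} if there are an open interval $\Delta\ni0$, constants $C<\infty$ and $\mu>0$, and a weight $a\in\ell^1(\ZZ^2)$ such that:
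\begin{itemize}
\item The multiplicities of the eigenvalues of $H$ in $\Delta$ are bounded.
\item Every Borel function $f$ with $|f|\leq1$ that is constant on each component of $\RR\setminus\Delta$ satisfies
\begin{align}
\norm{f(H)_{xy}}\leq C|a(x)|^{-1}\ee^{-\mu\norm{x-y}}\qquad(x,y\in\ZZ^2)\,.\label{eq:localization}
\end{align}
\end{itemize}
Its \emph{Fermi projection} is $\chi_{(-\infty,0)}(H)$.
\end{defn}

\begin{defn}\label{def:space}
Fix an interval $\Delta_0$, constants $C_0,\mu_0>0$ and a nowhere vanishing $a_0\in\ell^1(\ZZ^2)$ with
\begin{align}
\sum_{y\in\ZZ^2}|a_0(y)|^{-2}\ee^{-\mu_0\norm{y}}<\infty\,.\label{eq:growth}
\end{align}
We denote by $\II$ the set of insulators whose data are no worse than these, that is, $|\Delta|\geq|\Delta_0|$, $C\leq C_0$, $\mu\geq\mu_0$ and $|a|\geq|a_0|$ pointwise. It carries the topology of $d_\ell$.
\end{defn}

\begin{rem}\label{rem:reading}
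In \cite[Definition 2.8]{Shapiro} the requirement that $a$ be no worse than $a_0$ is written as $\norm{a}_1\leq\norm{a_0}_1$, and no growth condition is stated. That inequality restricts nothing, since \eqref{eq:localization} stays true when $a$ is made smaller. Read in this literal way the continuity theorem is false, for every choice of $\Delta_0,C_0,a_0,\mu_0$ (Proposition~\ref{prop:example}).

The intended meaning is clear from \cite{Shapiro} itself. The discussion after the definition says that the localization bounds may not blow up along a sequence in $\II$. Accordingly, the proof treats them as common to all the Hamiltonians, and it sums $|a|^{-1}$ against polynomially decaying factors, as is appropriate for the weights $(1+\norm{x})^{-\nu}$ of \cite[Eq.~(1.2)]{EGS}. Definition~\ref{def:space} makes these two assumptions explicit. Condition \eqref{eq:growth} holds whenever $|a_0|^{-1}$ grows polynomially, or even subexponentially. Like \cite{Shapiro}, we make no claim about polynomial weights without a common bound.
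\end{rem}

\subsection{The Chern number}
Fix a switch function, that is, a function $\Lambda:\ZZ\to\RR$ which for some $R$ equals $0$ to the left of $-R$ and $1$ to the right of $R$. For $\alpha=1,2$ let $\Lambda_\alpha$ be multiplication by $\Lambda(x_\alpha)$, and put $A_{,\alpha}:=-\ii[\Lambda_\alpha,A]$. We call a projection $P$ \emph{admissible} if $P_{,1}P_{,2}$, and hence its adjoint $P_{,2}P_{,1}$, is trace class. In that case we set
\begin{align}
c(P):=2\pi\ii\tr P[P_{,1},P_{,2}]\,.\label{eq:Kubo}
\end{align}
The Chern number of $H$ is $\Chern(H):=c(P)$, where $P$ is its Fermi projection. It is known to be an integer \cite{EGS}. We do not need this for continuity, and postpone a proof to Proposition~\ref{prop:integer}.

The result to be proven is
\begin{thm}[{\cite[Theorem 2.10]{Shapiro}}]\label{thm:main}
The Chern number is a continuous, and thus locally constant, function from $\II$ to $\ZZ$.
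\end{thm}

Let $\PP$ be the set of all projections $P$ that obey
\begin{align}
\norm{P_{xy}}=\norm{P_{yx}}\leq C_0|a_0(y)|^{-1}\ee^{-\mu_0\norm{x-y}}=:m(x,y)\qquad(x,y\in\ZZ^2)\,.\label{eq:majorant}
\end{align}
By \eqref{eq:localization}, it contains the Fermi projection of every $H\in\II$.

\begin{lem}\label{lem:compact}
The projections in $\PP$ are admissible. Every sequence $(P_n)_n$ in $\PP$ has a subsequence which converges strongly to some $Q\in\PP$, and along which $c(P_n)\to c(Q)$.
\end{lem}
\begin{proof}
For $P\in\PP$, the blocks $(P_{,\alpha})_{xy}$ and $(P_{,\alpha})_{yx}$ are bounded by $m_\alpha(x,y):=|\Lambda(x_\alpha)-\Lambda(y_\alpha)|\,m(x,y)$. This vanishes unless $|x_\alpha-y_\alpha|\geq|y_\alpha|-R$, so summing geometric series gives $\sum_xm_\alpha(x,y)\leq K|a_0(y)|^{-1}\ee^{-\mu_0|y_\alpha|}$ for some constant $K$. Hence, by \eqref{eq:growth},
\begin{align*}
\sum_{x,y,z}m_1(x,y)\,m_2(z,y)\leq K^2\sum_y|a_0(y)|^{-2}\ee^{-\mu_0\norm{y}}<\infty\,.
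\end{align*}
Thus $P_{,1}P_{,2}$ has absolutely summable matrix elements, and so is trace class. Moreover the series
\begin{align}
\tr PP_{,1}P_{,2}=\sum_{x,y,z}\tr\big(P_{zx}(P_{,1})_{xy}(P_{,2})_{yz}\big)\label{eq:series}
\end{align}
has the summable majorant $Nm_1(x,y)m_2(z,y)$, which does not depend on $P$. The same is true with $1$ and $2$ exchanged.

By a diagonal argument, choose a subsequence along which every block $(P_n)_{xy}$ converges. Since $m(\cdot,y)\in\ell^2$, each column converges in $\ell^2$, and since $\norm{P_n}\leq1$, the subsequence converges strongly. Its limit $Q$ is then a projection and obeys \eqref{eq:majorant}. Dominated convergence in \eqref{eq:series} gives $c(P_n)\to c(Q)$.
\end{proof}

When the $P_n$ are Fermi projections, $Q$ need not be the Fermi projection of the limiting Hamiltonian: think of an eigenvalue which tends to zero from below. The next lemma makes this harmless.

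\begin{lem}\label{lem:finite}
If $P$ is admissible and $Q$ is a projection with $Q-P$ trace class, then $Q$ is admissible and $c(Q)=c(P)$.
\end{lem}
\begin{proof}
Admissibility holds because $Q_{,\alpha}-P_{,\alpha}$ is trace class. From $PP_{,\alpha}=\ii P\Lambda_\alpha P^\perp$, $P^\perp P_{,\beta}=-\ii P^\perp\Lambda_\beta P$ and $[\Lambda_1,\Lambda_2]=0$ we get
\begin{align}
PP_{,\alpha}P_{,\beta}=P\Lambda_\alpha P^\perp\Lambda_\beta P\,,\qquad P[P_{,1},P_{,2}]=-[P\Lambda_1P,P\Lambda_2P]\,,\label{eq:commutator}
\end{align}
and likewise for $Q$. The operators $T_\alpha:=Q\Lambda_\alpha Q-P\Lambda_\alpha P$ are trace class, so by cyclicity
\begin{equation*}
c(P)-c(Q)=2\pi\ii\tr\big([T_1,Q\Lambda_2Q]+[P\Lambda_1P,T_2]\big)=0\,.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_n\to H$ in $\II$, with Fermi projections $P_n,P\in\PP$. It suffices to show that every subsequence has a further subsequence along which $c(P_n)\to c(P)$. By Lemma~\ref{lem:compact} we may therefore assume that $P_n\to Q$ strongly and $c(P_n)\to c(Q)$.

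The function $\varphi(\lambda):=\lambda\chi_{(-\infty,0)}(\lambda)=\min(\lambda,0)$ is continuous and $H_n\to H$ in norm, so $\varphi(H_n)\to\varphi(H)$ by polynomial approximation. Taking strong limits,
\begin{align*}
HQ=\lim_nH_nP_n=\lim_n\varphi(H_n)=\varphi(H)=HP\,.
\end{align*}
So the range of $Q-P$ lies in $\ker H$, which is finite-dimensional because $0\in\Delta$. Lemma~\ref{lem:finite} gives $c(Q)=c(P)$.
\end{proof}

\begin{rem}
Of the definition of $\II$ we used only that the Fermi projections lie in $\PP$ and that the limit $H$ has a finite-dimensional kernel. In particular $\Delta_0$ plays no role. The proof also goes through unchanged if the sequence $H_n$ converges to $H$ only strongly.

Furthermore, for $H\in\II$ the argument applies to the operators $H-E\Id$ with $E\in\Delta$. Hence $E\mapsto\Chern(H-E\Id)$ is continuous on $\Delta$ and, being integer-valued, constant. This is \cite[Proposition 2]{EGS}, the starting point of the proof in \cite{Shapiro}, which here comes out as a consequence.
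\end{rem}

\section{Weights and integrality}\label{sec:definitions}
This section is about the domain and the range of $\Chern$; the continuity argument does not depend on it. We first justify Remark~\ref{rem:reading}.

\begin{prop}\label{prop:example}
Let an open interval $\Delta\ni0$ and $C,\mu,r>0$ be given. There are a weight $a>0$ with $\norm{a}_1\leq r$ and insulators $H,H_1,H_2,\dots$, all with the data $\Delta,C,a,\mu$ and with admissible Fermi projections, such that $d_\ell(H_n,H)\to0$ and $\Chern(H)=0$, while $\Chern(H_n)$ is a non-zero constant.
\end{prop}
Thus the condition $\norm{a}_1\leq\norm{a_0}_1$ does not give continuity, whatever $a_0$ is. Taking $a_0:=a$ shows that \eqref{eq:growth} cannot simply be omitted either.
\begin{proof}
Let $\Pi_0$ be any admissible projection with $c(\Pi_0)\neq0$, for instance that onto the lowest band of the Harper model with flux $2\pi/3$ \cite{TKNN}, tensored with a rank-one projection on $\CC^N$. In the spirit of the Weyl--von Neumann theorem, we first perturb it so that it has finitely supported eigenvectors.

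Let $(e_k)_{k\geq1}$ enumerate the standard basis of $\HH$, let $\DD$ be its algebraic span, and let $V_0:=\{0\}$. Suppose that $V_{k-1}\subset\DD$ is a finite-dimensional invariant subspace of a projection $\Pi_{k-1}$. Put
\begin{align*}
F:=V_{k-1}+\CC e_k\subset\DD\,,\qquad F':=F+\CC\,\Pi_{k-1}e_k\,.
\end{align*}
Then $F'$ is invariant under $\Pi_{k-1}$ and $\dim(F'\ominus F)\leq1$. The projection onto $F^\perp$ preserves $\DD$, so $\DD\cap F^\perp$ is dense in $F^\perp$. A small rotation in a two-dimensional subspace of $F^\perp$ therefore gives a unitary $W$ which fixes $F$ pointwise, maps $F'$ into $\DD$, and has $\norm{W-\Id}_1\leq2^{-k}$. Set $\Pi_k:=W\Pi_{k-1}W^*$ and $V_k:=WF'\supseteq F$. Then $V_k$ is invariant under $\Pi_k$, and $\Pi_k$ agrees with $\Pi_{k-1}$ on $V_{k-1}$.

The $\Pi_k$ converge to a projection $\Pi$ which preserves every $V_k$ and for which $\Pi-\Pi_0$ is trace class. Diagonalizing $\Pi$ on each $V_k\ominus V_{k-1}$ yields an orthonormal eigenbasis $(\psi_j)_{j\geq1}$ of $\HH$. Each $\psi_j$ has finite support, and since $e_k\in V_k$, each site belongs to only finitely many supports. Consequently
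\begin{align*}
M(x):=\sup_y\ \ee^{\mu\norm{x-y}}\sum_j\norm{\psi_j(x)}\norm{\psi_j(y)}
\end{align*}
is finite for each $x$. Choose $a$ with $0<a\leq C/M$ and $\norm{a}_1\leq r$. Then \eqref{eq:localization} holds for every self-adjoint operator that is diagonal in this basis.

Let $\rho_j$ be the diameter of the support of $\psi_j$, and pick strictly decreasing numbers $0<\lambda_j\leq2^{-j}\ee^{-j\rho_j}$. Define $H\psi_j:=\lambda_j\psi_j$, and obtain $H_n$ from $H$ by reversing the sign of $\lambda_j$ for those $j>n$ with $\Pi\psi_j=\psi_j$. All eigenvalues of these operators are simple. Summing the bound $\lambda_j\norm{\psi_j(x)}\norm{\psi_j(y)}\leq2^{-j}\ee^{-j\norm{x-y}}$ over $j$ shows that they lie within distance $1$ of zero, so that they are insulators, and that
\begin{align*}
\norm{(H_n-H)_{xy}}\leq2^{1-n}\ee^{-n\norm{x-y}}\,,\qquad\text{whence}\qquad d_\ell(H_n,H)\leq1/n\,.
\end{align*}
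The Fermi projection of $H$ is zero. That of $H_n$ differs from $\Pi$ by finite rank, so by Lemma~\ref{lem:finite} it is admissible and $\Chern(H_n)=c(\Pi_0)\neq0$.
\end{proof}

\paragraph{The values of the Chern number.}
In \cite{Shapiro} integrality is quoted from \cite{EGS}. Since \eqref{eq:growth} allows more weights than are considered there, we include a proof, which follows an idea of Kitaev \cite[Appendix C]{Kitaev}. It uses the fact that if the difference of two projections is trace class, then its trace is an integer \cite{ASS}.

\begin{prop}\label{prop:integer}
For all $P\in\PP$ we have $c(P)\in\ZZ$.
\end{prop}
\begin{proof}
We first reduce to $\Lambda=\chi_{[0,\infty)}$. Two switch functions differ by a finitely supported function $g$. By \eqref{eq:commutator}, and changing one direction at a time, it is enough to see that $\tr[PGP,P\Lambda_2P]=0$, where $G$ is multiplication by $g(x_1)$; the other direction is symmetric. The trace does vanish if $G$ is replaced by its finite-rank truncation $G_L$ to $|x_2|\leq L$. For $R$ large, $|G_L(x)-G_L(y)|\leq|g(x_1)|+|g(y_1)|$ is zero unless $|x_1-y_1|\geq|y_1|-R$. So the series \eqref{eq:series} and its counterpart, with $G_L$ in place of $\Lambda_1$, are dominated uniformly in $L$ as in Lemma~\ref{lem:compact}, and we may let $L\to\infty$.

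Now $\Lambda_1,\Lambda_2$ are projections. Put $A:=P\Lambda_1P$, $B:=P\Lambda_2P$, $U:=\ee^{2\pi\ii A}$ and $D:=U^*\Lambda_2U-\Lambda_2$. The unitary $U$ commutes with $P$ and satisfies $UP^\perp=P^\perp$, so $P^\perp DP^\perp=0$. For an entire function $h$ we have $U-\Id=(A-A^2)h(A)$, and $A-A^2=P\Lambda_1P^\perp\Lambda_1P$. With \eqref{eq:commutator} applied to $P^\perp$, this shows that
\begin{align*}
P^\perp DP=P^\perp\Lambda_2(U-\Id)=P^\perp P_{,2}P_{,1}\,\Lambda_1P\,h(A)
\end{align*}
is trace class, and so is its adjoint $PDP^\perp$. Both have zero trace. The remaining block is
\begin{align*}
PDP=U^*BU-B=-\ii\int_0^{2\pi}\ee^{-\ii tA}[A,B]\,\ee^{\ii tA}\,\mathrm{d}t\,,
\end{align*}
which by \eqref{eq:commutator} is trace class with trace $-2\pi\ii\tr[A,B]=c(P)$. Hence $c(P)=\tr D$, and $D$ is a difference of two projections.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} Aizenman, M., Graf, G.~M.: Localization bounds for an electron gas. J. Phys. A \textbf{31}, 6783--6806 (1998)
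\bibitem{ASS} Avron, J., Seiler, R., Simon, B.: The index of a pair of projections. J. Funct. Anal. \textbf{120}, 220--237 (1994)
\bibitem{BES} Bellissard, J., van Elst, A., Schulz-Baldes, H.: The noncommutative geometry of the quantum Hall effect. J. Math. Phys. \textbf{35}, 5373--5451 (1994)
\bibitem{BSS} Bols, A., Schenker, J., Shapiro, J.: Fredholm homotopies for strongly-disordered 2D insulators. Commun. Math. Phys. \textbf{397}, 1163--1190 (2023)
\bibitem{EF} Elgart, A., Fraas, M.: On Kitaev's determinant formula. arXiv:2110.00599 (2021)
\bibitem{EGS} Elgart, A., Graf, G.~M., Schenker, J.~H.: Equality of the bulk and edge Hall conductances in a mobility gap. Commun. Math. Phys. \textbf{259}, 185--221 (2005)
\bibitem{GKS} Germinet, F., Klein, A., Schenker, J.~H.: Quantization of the Hall conductance and delocalization in ergodic Landau Hamiltonians. Rev. Math. Phys. \textbf{21}, 1045--1080 (2009)
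\bibitem{Kitaev} Kitaev, A.: Anyons in an exactly solved model and beyond. Ann. Phys. \textbf{321}, 2--111 (2006)
\bibitem{PRR} Panati, G., Rojas-Molina, C., Rossi, V.: Dynamical delocalization in disordered 2D Chern insulators. arXiv:2604.27194 (2026)
\bibitem{PSB} Prodan, E., Schulz-Baldes, H.: Non-commutative odd Chern numbers and topological phases of disordered chiral systems. J. Funct. Anal. \textbf{271}, 1150--1176 (2016)
\bibitem{Shapiro} Shapiro, J.: The topology of mobility-gapped insulators. arXiv:1811.07997 (2018). Statements and numbering refer to the arXiv text.
\bibitem{Stoiber} Stoiber, T.: A spectral localizer approach to strong topological invariants in the mobility gap regime. arXiv:2410.22214 (2024)
\bibitem{TKNN} Thouless, D.~J., Kohmoto, M., Nightingale, M.~P., den Nijs, M.: Quantized Hall conductance in a two-dimensional periodic potential. Phys. Rev. Lett. \textbf{49}, 405--408 (1982)
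\end{thebibliography}
\end{document}
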